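\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}

\newcommand\CB{{\mathcal B}}
\newcommand\CN{{\mathcal N}}
\newcommand\CNt{{\widetilde{\mathcal N}}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fgt{{\widetilde{\mathfrak g}}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fu{{\mathfrak u}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\Coinv{\operatorname{Coinv}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\inverse{^{-1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\subjclass[2020]{Primary 20G05; Secondary 20F55}

\begin{document}

\title[The Steinberg variety and a real ray]
{Homology of the Steinberg variety\\ and\\ specialization along a ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

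\begin{abstract}
  Let $Z$ be the Steinberg variety of a complex, connected, reductive
  group with Weyl group $W$. We give a short proof of the theorem of
  Douglass and R\"ohrle that the convolution algebra $H_\bullet(Z)$ is
  the smash product of the coinvariant algebra and the group algebra
  of $W$. The isomorphism $H_{\mathrm{top}}(Z)\cong\BBQ W$ is not
  assumed, and comes out of the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $G\ne 1$ is a connected, reductive algebraic group over
$\BBC$, with Lie algebra $\fg$, nilpotent cone $\CN$, and Weyl group
$W$. Write $\CB$ for the variety of Borel subgroups of $G$ and $n$ for
its dimension. The \emph{Steinberg variety} is
\[
Z=\{\,(x,B',B'')\in\CN\times\CB\times\CB \mid
x\in\Lie(B')\cap\Lie(B'')\,\}.
\]
Its rational Borel-Moore homology $H_\bullet(Z)$ is an algebra under
convolution, and $H_{4n}(Z)$ is a subalgebra.

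Kazhdan and Lusztig \cite{KL} identified $H_{4n}(Z)$ with the
two-sided regular representation of $W$. Chriss and Ginzburg
\cite[\S3.4]{CG} obtain an algebra isomorphism $\BBQ W\cong H_{4n}(Z)$
by sending $w$ to a class $\lambda_w$, the specialization of the graph
of $w$ acting on the regular semisimple part of Grothendieck's
resolution. Douglass and R\"ohrle \cite[Theorem 2.5]{DR} extended this
map to an explicit isomorphism of graded algebras
\[
\Coinv_\bullet(W)\#\BBQ W\cong H_{4n-\bullet}(Z),
\]
where $\Coinv_\bullet(W)$ is the coinvariant algebra. Here we give a
new proof that their map is an isomorphism (Theorem \ref{main}).

The proof in \cite{DR} starts from the theorem of Chriss and Ginzburg.
It proceeds by induction along the Bruhat order, and it depends on the
compatibility of specialization with convolution and on a computation
of the action of $\lambda_w$ on the homology of $T^*\CB$. A second
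proof, by Kwon \cite{Kw}, passes through equivariant $K$-theory and
the affine Hecke algebra. For counterparts in equivariant homology and
in terms of perverse sheaves, see \cite{Lu} and \cite{Rid}.

Our proof uses none of these ingredients. It consists of two
observations. First, $Z$ is the fibre over $0$ of a family $Y$ over a
closed real ray, whose other fibres are disjoint unions of $|W|$
copies of a space homotopy equivalent to $\CB$. The space $Y$ also
maps to $\CB\times\CB$, and every fibre of this map is a closed
half-space. Hence $H_\bullet(Y)=0$, and a single connecting
homomorphism shows that $H_\bullet(Z)$ is free over $H^\bullet(\CB)$
with basis $\{\lambda_w\}$. It also shows that
$\lambda_w*f=(w\cdot f)*\lambda_w$ for $f$ in $H^\bullet(\CB)$.
Second, in a free module this relation determines $\lambda_w$ up to a
scalar. The law $\lambda_v*\lambda_w=\lambda_{vw}$ is therefore forced,
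and no product of two such classes has to be computed.

Several ideas are borrowed. The family and the classes $\lambda_w$
come from \cite[\S3.4]{CG}. In \cite[\S3]{DR}, as one step of the
induction, the homology of a half-space bundle over a single $G$-orbit
in $\CB\times\CB$ is shown to vanish; our first observation is a
global form of that step. The second is a variant of the familiar fact
that twisting the regular bimodule of a polynomial ring by different
elements of $W$ gives bimodules with no non-zero maps between them. It
rests on the faithfulness of the action of $W$ on $H^\bullet(\CB)$,
which was used in Springer theory by Borho and MacPherson \cite{BM}
and again in \cite{AHJR}.

In \S2 we define the maps and state the results. The two observations
are carried out in \S3 and \S4, and two formal identities for
convolution are checked in an appendix. Throughout, $H_\bullet$ is
Borel-Moore homology, $H^\bullet$ is ordinary cohomology, coefficients
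are in $\BBQ$, and $g\cdot x$ is the adjoint action of $g$ on $x$.

\section{Notation and Statement of Results}

Choose a Borel subgroup $B=TU$, where $T$ is a maximal torus and $U$
is the unipotent radical. Write $\fb=\ft\oplus\fu$ for the Lie
algebras, and take $W=N_G(T)/T$.

All spaces below are locally compact and semialgebraic. If $F$ is
closed in $E$, the long exact sequence in Borel-Moore homology has a
connecting homomorphism $H_{i+1}(E\setminus F)\to H_i(F)$. We use two
of its standard properties (see \cite[Chapter IX]{Iv} and
\cite[\S2.6]{CG}). It commutes with cap product by classes of even
degree in $H^\bullet(E)$. It also commutes with direct image under any
proper map $(E,F)\to(E',F')$ for which $F$ is the full preimage of
$F'$.

\subsection*{The coinvariant algebra}
The map $q\colon G/T\to\CB$ given by $q(gT)=gBg\inverse$ is a homotopy
equivalence. Put $q_w(gT)=q(gwT)$ for $w$ in $W$. Then $W$ acts on the
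left on $H^\bullet(\CB)$ by the rule
\begin{equation}\label{eq:action}
  q^*(w\cdot f)=q_w^*f .
\end{equation}
Let $\Coinv_\bullet(W)$ be the algebra of rational polynomials on
$\ft$ modulo the ideal generated by the invariants without constant
term, with linear forms placed in degree $2$. By Borel's theorem
\cite{Bo}, first Chern classes define an isomorphism of graded
$W$-algebras $\Coinv_\bullet(W)\cong H^\bullet(\CB)$, and we identify
the two. The action of $W$ is faithful, since $\Coinv_2(W)$ is the
reflection representation. The smash product
$\Coinv_\bullet(W)\#\BBQ W$ is $\Coinv_\bullet(W)\otimes\BBQ W$, graded
by the first factor, with
$(f\otimes v)(f'\otimes w)=f\,(v\cdot f')\otimes vw$.

\subsection*{The family over a ray}
Let $\fgt=\{\,(x,B')\in\fg\times\CB\mid x\in\Lie(B')\,\}$, and let
$\nu\colon\fgt\to\ft$ send $(x,gBg\inverse)$ to the $\ft$-component of
$g\inverse\cdot x\in\ft\oplus\fu$. Then $\CNt=\nu\inverse(0)$ is the
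vector bundle $T^*\CB$, and $Z=\CNt\times_\CN\CNt$. Fix a non-zero
regular element $h$ in $\ft$ and define
\[
X=\nu\inverse(\BBR_{\geq0}h),\qquad
Y=\{\,(x,B',B'')\in X\times\CB\mid x\in\Lie(B'')\,\}.
\]
The projection $p\colon Y\to X$ is proper and $p\inverse(\CNt)=Z$. Put
$X^+=X\setminus\CNt$ and $Y^+=Y\setminus Z$, with connecting
homomorphisms
\[
\partial_X\colon H_{i+1}(X^+)\to H_i(\CNt)\quad\text{and}\quad
\partial\colon H_{i+1}(Y^+)\to H_i(Z).
\]
We write $\pi_1$ and $\pi_2$ for the maps that send $(x,B',B'')$ to
$B'$ and to $B''$, on $Y$ or on any subspace of $Y$.

Since $h$ is regular, $h+\fu=U\cdot h$ and the centralizer of $h$ in
$B$ is $T$. Thus $\nu\inverse(h)$ is a single $G$-orbit, isomorphic to
$G/T$, and $(t,gT)\mapsto(g\cdot th,q(gT))$ is a homeomorphism from
$\BBR_{>0}\times G/T$ onto $X^+$. The Borel subgroups whose Lie
algebras contain $g\cdot th$ are the $|W|$ distinct groups $q_w(gT)$.
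Therefore
\begin{equation}\label{eq:sheets}
  Y^+=\coprod_{w\in W}Y_w,\qquad
  Y_w=\{\,(g\cdot th,\,q(gT),\,q_w(gT))\mid t>0,\ g\in G\,\}.
\end{equation}
Each $Y_w$ is the graph of a continuous map $X^+\to\CB$. So $Y_w$ is
closed in $Y^+$, hence also open, and $p$ maps it homeomorphically
onto $X^+$.

Now $X=G\times^B(\BBR_{\geq0}h+\fu)$ is a $(4n+1)$-manifold with
boundary $\CNt$, and its interior $X^+$ is connected and orientable.
Orient $X^+$ so that $\partial_X[X^+]=[\CNt]$, and transport this
orientation to $Y_w$ by $p$. Define
\[
\lambda_w=\partial[Y_w]\in H_{4n}(Z),
\]
and let $\alpha\colon\BBQ W\to H_{4n}(Z)$ be the linear map with
$\alpha(w)=\lambda_w$.

These are the classes used in \cite[\S2]{DR}. There $\lambda_w$ is the
specialization of the fundamental class of the variety given by the
formula in (\ref{eq:sheets}) with $t$ in $\BBC\setminus\{0\}$. By
definition, specialization passes from this class to the fundamental
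class of the part with $t>0$, which is $Y_w$, and then applies the
connecting homomorphism for $Z\subseteq Z\cup Y_w$. Its sign is such
that the fundamental class of $\nu\inverse(\BBC h\setminus\{0\})$
specializes to $[\CNt]$. The result is $\partial[Y_w]$.

\subsection*{The results}
Let $Z_1\cong\CNt$ be the diagonal in $Z$. By Poincar\'e duality the
map
\[
\beta\colon\Coinv_\bullet(W)\to H_{4n-\bullet}(Z_1),\qquad
\beta(f)=\pi_1^*f\cap[Z_1],
\]
is a linear isomorphism. We also write $\beta(f)$ for the direct image
of this class in $H_\bullet(Z)$. The identity element of
$H_\bullet(Z)$ is $\beta(1)=[Z_1]$, and by Lemma \ref{formal}(a),
\begin{equation}\label{eq:cap}
  \beta(f)*c=\pi_1^*f\cap c\quad\text{and}\quad
  c*\beta(f)=\pi_2^*f\cap c
\end{equation}
for all $c$ in $H_\bullet(Z)$. In particular,
$\beta(f)*\beta(f')=\beta(ff')$.

The next two theorems are proved in \S3 and \S4, respectively.

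\begin{theorem}\label{free}
  For every $i$, each element of $H_{4n-i}(Z)$ has a unique expression
  $\sum_{w\in W}\beta(f_w)*\lambda_w$ with all $f_w$ in $\Coinv_i(W)$.
  In particular, the $\lambda_w$ form a basis of $H_{4n}(Z)$.
\end{theorem}

\begin{theorem}\label{rel}
  Suppose $v$ and $w$ are in $W$.
  \begin{itemize}
  \item[(a)] $\lambda_w*\beta(f)=\beta(w\cdot f)*\lambda_w$ for all
    $f$ in $\Coinv_\bullet(W)$.
  \item[(b)] $\lambda_1=[Z_1]$ and $\lambda_v*\lambda_w=\lambda_{vw}$.
  \item[(c)] The class $\lambda_w$ is the same for all choices of $h$.
  \end{itemize}
\end{theorem}

Theorem \ref{free} says that
$f\otimes w\mapsto\beta(f)*\lambda_w$ is bijective in each degree. By
Theorem \ref{rel} this map preserves identity elements, and
\[
\beta(f)*\lambda_v*\beta(f')*\lambda_w
=\beta(f)*\beta(v\cdot f')*\lambda_v*\lambda_w
=\beta\bigl(f\,(v\cdot f')\bigr)*\lambda_{vw}.
\]
So together they give the main theorem.

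\begin{theorem}[Douglass and R\"ohrle]\label{main}
  The map
  \[
  \Coinv_\bullet(W)\#\BBQ W\longrightarrow H_{4n-\bullet}(Z),\qquad
  f\otimes\phi\mapsto\beta(f)*\alpha(\phi),
  \]
  is an isomorphism of graded $\BBQ$-algebras.
\end{theorem}

It follows that $H_\bullet(Z_1)$ embeds in $H_\bullet(Z)$ as a
subalgebra, on which conjugation by $\lambda_w$ is the action of $w$
on $\Coinv_\bullet(W)$. In degree zero we recover the isomorphism
$\alpha\colon\BBQ W\cong H_{4n}(Z)$ of Chriss and Ginzburg.

\section{Freeness of $H_\bullet(Z)$}

\begin{lemma}\label{vanish}
  We have $H_\bullet(Y)=0$. Consequently,
  $\partial\colon H_{i+1}(Y^+)\to H_i(Z)$ is an isomorphism for
  every $i$.
\end{lemma}

\begin{proof}
  Consider the $G$-equivariant map
  $\pi=(\pi_1,\pi_2)\colon Y\to\CB\times\CB$. Every $G$-orbit in
  $\CB\times\CB$ contains a point $(B,wBw\inverse)$. Since
  $\fb\cap w\cdot\fb=\ft\oplus(\fu\cap w\cdot\fu)$, the fibre over
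  this point is
  \[
  \BBR_{\geq0}h+(\fu\cap w\cdot\fu).
  \]
  Thus every fibre of $\pi$ is a closed half-space, and so has zero
  cohomology with compact supports in all degrees. These cohomology
  groups are the stalks of the sheaves $R^j\pi_!\BBQ$ (see
  \cite[Chapter VII]{Iv}), so the Leray spectral sequence gives
  $H_c^\bullet(Y)=0$. As $H_i(Y)$ is the dual of $H^i_c(Y)$, the first
  statement follows. The second is then immediate from the long exact
  sequence.
\end{proof}

\subsection*{Proof of Theorem \ref{free}}
Under the homeomorphism $Y_w\cong\BBR_{>0}\times G/T$, the map $\pi_1$
is the projection to $G/T$ followed by $q$, so it is a homotopy
equivalence. By Poincar\'e duality, $f\mapsto\pi_1^*f\cap[Y_w]$ is an
isomorphism from $H^i(\CB)$ to $H_{4n+1-i}(Y_w)$. Hence, by
(\ref{eq:sheets}), each element of $H_{4n+1-i}(Y^+)$ has a unique
expression $\sum_w\pi_1^*f_w\cap[Y_w]$ with all $f_w$ in $H^i(\CB)$.

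The maps $\pi_1$ and $\pi_2$ are defined on all of $Y$, so $\partial$
commutes with cap product by $\pi_1^*f$ and by $\pi_2^*f$. With
(\ref{eq:cap}) this gives
\begin{equation}\label{eq:bdry}
  \partial\bigl(\pi_1^*f\cap[Y_w]\bigr)=\beta(f)*\lambda_w
  \quad\text{and}\quad
  \partial\bigl(\pi_2^*f\cap[Y_w]\bigr)=\lambda_w*\beta(f).
\end{equation}
The theorem follows from the first of these equalities and Lemma
\ref{vanish}. \qed

\section{Smash Product Relations}

\subsection*{Proof of Theorem \ref{rel}(a)}
On $Y_w\cong\BBR_{>0}\times G/T$, the maps $\pi_1$ and $\pi_2$ are
given by $q$ and $q_w$. So (\ref{eq:action}) says that
$\pi_2^*f=\pi_1^*(w\cdot f)$ in $H^\bullet(Y_w)$. Now apply
(\ref{eq:bdry}). \qed

\subsection*{A characterization of $\lambda_w$}
The space $H_{4n}(\CNt)$ is spanned by $[\CNt]$. For $c$ in
$H_{4n}(Z)$, define the number $\epsilon(c)$ by
$p_*c=\epsilon(c)[\CNt]$. By Lemma \ref{formal}(b),
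$\epsilon\colon H_{4n}(Z)\to\BBQ$ is an algebra homomorphism.

\begin{lemma}\label{unique}
  The class $\lambda_w$ is the unique element $c$ of $H_{4n}(Z)$ such
  that $\epsilon(c)=1$ and $c*\beta(f)=\beta(w\cdot f)*c$ for all $f$
  in $\Coinv_\bullet(W)$.
\end{lemma}

\begin{proof}
  The class $\lambda_w$ has the second property by Theorem
  \ref{rel}(a), and it has the first because
  \[
  p_*\lambda_w=p_*\partial[Y_w]=\partial_X\,p_*[Y_w]
  =\partial_X[X^+]=[\CNt].
  \]

  Conversely, suppose that $c$ has both properties. By Theorem
  \ref{free} we may write $c=\sum_u m_u\lambda_u$ with $m_u$ in
  $\BBQ$. For every $f$, Theorem \ref{rel}(a) gives
  \[
  0=c*\beta(f)-\beta(w\cdot f)*c
  =\sum_{u\in W}\beta\bigl(m_u(u\cdot f-w\cdot f)\bigr)*\lambda_u .
  \]
  By the uniqueness in Theorem \ref{free},
  $m_u(u\cdot f-w\cdot f)=0$ for all $u$ and $f$. Since $W$ acts
  faithfully, $m_u=0$ for $u\neq w$. Thus $c=m_w\lambda_w$, and
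  applying $\epsilon$ shows that $m_w=1$.
\end{proof}

\subsection*{Proof of Theorem \ref{rel}(b) and (c)}
We have
$\epsilon(\lambda_v*\lambda_w)=\epsilon(\lambda_v)\epsilon(\lambda_w)=1$,
and by part (a),
\[
\lambda_v*\lambda_w*\beta(f)=\lambda_v*\beta(w\cdot f)*\lambda_w
=\beta(vw\cdot f)*\lambda_v*\lambda_w .
\]
Hence $\lambda_v*\lambda_w=\lambda_{vw}$ by Lemma \ref{unique}. The
identity element $[Z_1]$ satisfies the conditions of the lemma for
$w=1$, so it equals $\lambda_1$. Finally, those conditions do not
involve $h$, which proves (c). \qed

\subsection*{Integer coefficients}
With $H^\bullet(\CB;\BBZ)$ in place of $\Coinv_\bullet(W)$, the same
proof gives a ring isomorphism
$H^\bullet(\CB;\BBZ)\#\BBZ W\cong H_{4n-\bullet}(Z;\BBZ)$. In Lemma
\ref{vanish} one uses the universal coefficient theorem instead of
duality, and in Lemma \ref{unique} one notes that
$H^\bullet(\CB;\BBZ)$ is torsion-free. For the degree zero part over
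general coefficient rings, see \cite{AHJR} and \cite{Ric}.

\appendix
\section{Convolution and Projections}

In this appendix $M$ is any smooth, connected variety of dimension
$m$, $M\to N$ is a proper morphism, and $Z=M\times_NM$, with
projections $p_1,p_2\colon Z\to M$ and diagonal $\Delta$. In the body
of the paper $M=\CNt$, $\Delta=Z_1$, and $p_1$ is the restriction of
$p$ to $Z$.

For $c$ and $d$ in $H_\bullet(Z)$ and $y$ in $H_\bullet(M)$,
convolution is defined by
\[
c*d=(p_{13})_*\bigl((c\boxtimes[M])\cap([M]\boxtimes d)\bigr),\qquad
c*y=(p_1)_*\bigl(c\cap([M]\boxtimes y)\bigr).
\]
Here $p_{ij}$ is the projection of $M^3$ on the indicated factors, and
the intersection products, taken in $M^3$ and $M^2$, are Poincar\'e
dual to cup products with supports. These operations make
$H_\bullet(Z)$ an associative algebra with identity $[\Delta]$, and
$H_\bullet(M)$ a left module over it \cite[\S2.7]{CG}.

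\begin{lemma}\label{formal}
  Suppose $a$ in $H^\bullet(M)$ has even degree, and put
  $a_\Delta=p_1^*a\cap[\Delta]=p_2^*a\cap[\Delta]$.
  \begin{itemize}
  \item[(a)] $a_\Delta*c=p_1^*a\cap c$ and $c*a_\Delta=p_2^*a\cap c$
    for all $c$ in $H_\bullet(Z)$.
  \item[(b)] The map $\epsilon\colon H_{2m}(Z)\to\BBQ$ defined by
    $(p_1)_*c=\epsilon(c)[M]$ is an algebra homomorphism.
  \end{itemize}
\end{lemma}

\begin{proof}
  Both $p_{12}$ and $p_{13}$ preserve the first coordinate, so the
  projection formula gives $(p_1^*a\cap d)*c=p_1^*a\cap(d*c)$. Both
  $p_{23}$ and $p_{13}$ preserve the last coordinate, so likewise
  $c*(p_2^*a\cap d)=p_2^*a\cap(c*d)$. Taking $d=[\Delta]$ proves (a).

  The class $[M]\boxtimes[M]$ is the identity for the intersection
  product in $M^2$, so $c*[M]=(p_1)_*c$. Thus $\epsilon$ is the
  character by which the algebra $H_{2m}(Z)$ acts on the line
  $H_{2m}(M)$. This proves (b).
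\end{proof}

\end{document}
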